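# A short proof that average degree $O(t\log t)$ forces a dominating $K_t$-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girão, Norin, Tamitegama and Tan proved that average degree $Ct(\log t)^2$ forces a dominating $K_t$-model. We give a short, elementary and self-contained proof. It yields the stronger bound $Ct\log t$, which is optimal up to the constant and was conjectured by Illingworth and Wood.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. A vertex set $X$ is *connected* if it is non-empty and $G[X]$ is connected. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. A *dominating $K_t$-model* is a sequence $(X_1,\dots,X_t)$ of connected sets with $X_j\subseteq N(X_i)$ whenever $i<j$. In particular, the sets are pairwise disjoint.

**Previous results.** Illingworth and Wood [6, Section 6] showed that average degree $2^{t-2}$ forces a dominating $K_t$-model, and that average degree $(1-o(1))\,t\log t$ does not. They conjectured that $t\log t$ is the correct order. Girão, Norin, Tamitegama and Tan [4, Theorem 2] proved that average degree $Ct(\log t)^2$ suffices, for an absolute constant $C$. This is the bound quoted in the later papers [5, 8], and I know of no improvement and no other proof of it.

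**What is new.** We give a much simpler proof of the theorem of [4]. The same proof settles the conjecture of [6].

**Theorem 1.** *For every integer $t\ge2$, every graph with average degree at least $10^4\,t\log t$ contains a dominating $K_t$-model.*

The case $t=1$ of the theorem of [4] is trivial, and $\log t\ge\log2$ otherwise. So Theorem 1 implies that theorem in full, with $C=15000$. It also shows that graphs with no dominating $K_t$-model are $O(t\log t)$-colourable. We have not optimised the constant.

The proof in [4] uses nine lemmas and two corollaries. It refines a dichotomy of Girão and Hunter [3], which rests on a regularisation lemma of Janzer and Sudakov [7]. It then treats almost regular graphs and very unbalanced bipartite graphs by separate iterations. Our proof needs no dichotomy, regularisation lemma or concentration inequality. Each set of the model comes from one extremal choice and one first-moment estimate. There are two new ingredients.

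- We track $e(G)/(|G|-k)$, for a fixed $k$, instead of the average degree. A graph can then be split into $c$ edge-disjoint pieces, with $k(c-1)$ extra copies of vertices, at no cost in density.
- We obtain the pieces by minimising a single potential. This bounds both their overlap and the cost of connecting them internally.

**Credit for ideas.** Building the model one set at a time, each inside the neighbourhood of the previous ones, follows [4, 6]. Merging components and then choosing one by averaging appears in [4, Lemma 19]. The denominator $|G|-k$ comes from Mader's argument for finding highly connected subgraphs [10]. The potential is inspired by the analysis of greedy component merging of Klein and Ravi [9]; see also [2]. Lemma 4 uses the standard random choice of a dominating set [1, Chapter 1]. No result of these works is assumed below.

## 2. Proof of Theorem 1

Fix $t\ge2$, and put
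$$k=\lceil 260\,t\log t\rceil,\qquad \varepsilon=\frac{\log k}{k}.$$
Then $300\le k\le130t^2\le t^{10}$, so $\log k\le10\log t$. We have
$$13\varepsilon t\le\tfrac12\qquad\text{and}\qquad 32k\le10^4\,t\log t. \tag{1}$$

Define the *weight* and the *density* of a graph $G$ by
$$w(G)=\max\{|G|-k,\;k\},\qquad \rho(G)=\frac{e(G)}{w(G)}.$$
Passing to a subgraph does not increase the weight. Since $|G|\le2w(G)$, every forest has density less than $2$.

**Lemma 2.** *Every bipartite graph of density $r>k$ has a subgraph whose density and minimum degree are both at least $r$.*

*Proof.* Take a subgraph $H$ with $\rho(H)\ge r$ and with as few vertices as possible. It is bipartite and has at least $rk>k^2$ edges, so $|H|>2k$. Deleting a vertex therefore lowers the weight by exactly $1$. By minimality, it lowers the number of edges by more than $r$. ∎

Call a bipartite graph with sides $(A,B)$ *good* if its density is at least $2k$ and every vertex of $A$ has degree at most $8k$. Subgraphs inherit their sides. We first dominate the side $A$, and then the side $B$.

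**Lemma 3.** *Every good graph $G$ has a connected set $X$ and a subgraph $H\subseteq G-X$ such that $V(H)\cap A\subseteq N(X)$ and $\rho(H)\ge(1-11\varepsilon)\rho(G)$.*

*Proof.* By Lemma 2 we may assume that $G$ has minimum degree at least $2k$. Write $m=e(G)$ and $w=w(G)=|G|-k$. Since $|B|\ge k$, we have $|A|\le w$.

For $S\subseteq B$, let $c(S)$ be the number of components of $G[A\cup S]$, and put
$$\operatorname{vol}(S)=\sum_{b\in S}\deg(b),\qquad f(S)=c(S)-1+\frac{w}{k^2}.$$
**Choose $S\subseteq B$ to minimise**
$$f(S)\,\exp\!\big(k\operatorname{vol}(S)/m\big).$$
Let $C_1,\dots,C_c$ be the vertex sets of the components of $G[A\cup S]$. Each of them meets $A$.

*Step 1: $S$ meets few edges.* We have $f(\varnothing)\le w+w/k^2$ and $f(S)\ge w/k^2$. Comparing $S$ with $\varnothing$ therefore gives
$$\operatorname{vol}(S)\le\frac{\log(k^2+1)}{k}\,m. \tag{2}$$

*Step 2: $G$ splits into pieces with little overlap.* For $b\in B$, let $\tau(b)$ be the number of sets $C_i$ that contain a neighbour of $b$. If $b\notin S$, then adding $b$ to $S$ merges $\tau(b)$ components into one. Comparing $S$ with $S\cup\{b\}$ gives
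$$f(S)-(\tau(b)-1)\;\ge\;f(S)\exp\!\big(-k\deg(b)/m\big)\;\ge\;f(S)\big(1-k\deg(b)/m\big).$$
Thus $\tau(b)-1\le kf(S)\deg(b)/m$. This also holds for $b\in S$, where $\tau(b)=1$. The degrees in $B$ sum to $m$, so
$$\sum_{b\in B}(\tau(b)-1)\le kf(S)=k(c-1)+\frac wk .$$

Let the *piece* $P_i$ consist of all edges of $G$ that meet $A\cap C_i$, together with their ends. Each edge of $G$ and each vertex of $A$ lies in exactly one piece, and each $b\in B$ lies in exactly $\tau(b)$ pieces. Every piece contains a vertex with all its neighbours, so it has more than $2k$ vertices. Hence
$$\sum_{i=1}^c w(P_i)=\sum_{i=1}^c(|P_i|-k)=|G|+\sum_{b\in B}(\tau(b)-1)-kc\le\Big(1+\frac1k\Big)w. \tag{3}$$

*Step 3: connect $S$ within each piece.* If $C_i$ misses $S$, then $C_i$ is a single vertex and $P_i$ is a star. In this case put $X_i=\varnothing$.

Otherwise, start from one vertex of $S\cap C_i$. Repeatedly add a path of length two in $G[C_i]$ from a vertex of $S$ already reached to a new vertex of $S$. As $G[C_i]$ is connected and bipartite, this reaches all of $S\cap C_i$. We obtain a connected set $X_i$ consisting of $S\cap C_i$ and at most $|S\cap C_i|$ vertices of $A$. Every vertex of $A\cap C_i$ has a neighbour in $S\cap C_i\subseteq X_i$, again because $G[C_i]$ is connected.

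Together the sets $X_i$ consist of $S$ and at most $|S|$ vertices of $A$. Since $\operatorname{vol}(S)\ge2k|S|$, the number of edges they meet is at most
$$\operatorname{vol}(S)+8k|S|\le5\operatorname{vol}(S). \tag{4}$$

*Step 4: take the best piece.* Put $H_i=P_i-X_i$. By (2), (3) and (4), some index $j$ satisfies
$$\rho(H_j)\ge\frac{\sum_i e(H_i)}{\sum_i w(H_i)}\ge\frac{m-5\operatorname{vol}(S)}{(1+1/k)\,w}\ge\Big(1-\frac{5\log(k^2+1)+1}{k}\Big)\rho(G)\ge(1-11\varepsilon)\rho(G).$$
By (1), this exceeds $k$, so $P_j$ is not a star and $C_j$ meets $S$. By Step 3, $X=X_j$ and $H=H_j$ are as required. ∎

**Lemma 4.** *Every good graph $G$ has a connected set $Y$ and a subgraph $G'$ such that $V(G')\subseteq N(Y)$ and $\rho(G')\ge(1-13\varepsilon)\rho(G)$.*

*Proof.* Take $X$ and $H$ from Lemma 3. Since $\rho(H)>k$, Lemma 2 lets us assume that $H$ has minimum degree at least $k$.

Let $R$ contain each vertex of $V(H)\cap A$ independently with probability $\varepsilon$. The set $Y=X\cup R$ is connected, because $R\subseteq N(X)$. Obtain $G'$ from $H$ by deleting $R$ and every vertex of $V(H)\cap B$ with no neighbour in $R$. Then $V(G')\subseteq N(Y)$.

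Each edge of $H$ is deleted with probability at most
$$\varepsilon+(1-\varepsilon)^k\le\varepsilon+1/k\le2\varepsilon.$$
So some outcome has $e(G')\ge(1-2\varepsilon)e(H)$. For this outcome,
$$\rho(G')\ge(1-2\varepsilon)\rho(H)\ge(1-13\varepsilon)\rho(G).\qquad∎$$

*Proof of Theorem 1.* By (1), the given graph $G$ has at least $16k|G|$ edges. A maximum cut gives a bipartite subgraph with at least $8k|G|$ edges, and hence with density at least $8k$. By Lemma 2, it has a subgraph of minimum degree at least $8k$. Name the sides of this subgraph so that $|A|\ge|B|$, and keep exactly $8k$ edges at each vertex of $A$. The resulting graph $G_0$ has $8k|A|\ge4k|G_0|$ edges. So $\rho(G_0)\ge4k$, and $G_0$ is good.

For $j=1,\dots,t$, apply Lemma 4 to $G_{j-1}$. This gives a connected set $Y_j\subseteq V(G_{j-1})$ and a subgraph $G_j\subseteq G_{j-1}$ with $V(G_j)\subseteq N(Y_j)$. Each $G_j$ is again good, because degrees never increase and, by (1),
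$$\rho(G_j)\ge4k(1-13\varepsilon)^j\ge4k(1-13\varepsilon t)\ge2k.$$
For $i<j$ we have $Y_j\subseteq V(G_i)\subseteq N(Y_i)$. Thus $(Y_1,\dots,Y_t)$ is a dominating $K_t$-model. ∎

## 3. Why the density is shifted

This section is not needed for Theorem 1.

By [4, Lemma 6], a graph of average degree $d>0$ has a connected set whose neighbourhood contains a subgraph of average degree at least $d-4\sqrt d$. The authors remark that they would ideally like a polylogarithmic loss instead. Lemma 4 achieves this for $\rho$ on good graphs. For the ordinary average degree it is impossible, even in bipartite graphs with all degrees on one side at most $d$.

**Proposition 5.** *For arbitrarily large $d$ there is a bipartite graph $G$ of average degree $d$, with all degrees on one side at most $d$, that has the following property. For every connected set $X$, every non-empty subgraph of $G[N(X)]$ has average degree at most $d-\sqrt d/4$.*

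*Proof.* Let $s\ge2$ be an integer and put $r=s(s-1)$. Take disjoint copies $F_1,\dots,F_s$ of $K_{2r,2r}$, and let $M_i$ be a set of $s$ vertices on one side of $F_i$. Add a set $Z$ of $sr$ new vertices, each adjacent to all of $M_1\cup\dots\cup M_s$.

This bipartite graph has $5sr$ vertices and $sr(5r+s)$ edges. So $d=2r+2s/5\le2s^2$, which gives $2r\le d-\sqrt d/4$. All degrees on the side containing $Z$ are at most $2r$.

Let $X$ be connected and let $H\subseteq G[N(X)]$. It suffices to show that $e(H)\le r|H|$. If $X\subseteq V(F_i)\setminus M_i$ for some $i$, then $H\subseteq F_i$ and we are done. Otherwise, share each edge of $H$ between its ends as follows, treating each $i$ separately.

- Suppose $X$ meets $M_i$. Split each edge in $F_i$ equally, and give each $Z$–$M_i$ edge wholly to its end in $Z$. Note that $H$ contains at most $s-1$ vertices of $M_i$.
- Suppose $X$ misses $M_i$. Since $X$ is connected, it misses $F_i$, so $H$ has no edge in $F_i$. Give $1/s$ of each $Z$–$M_i$ edge to its end in $M_i$, and the rest to its end in $Z$.

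In both cases, each vertex of $F_i$ receives at most $r$, and each vertex of $Z$ receives at most $s-1$ from its edges to $M_i$. So every vertex of $H$ receives at most $r$ in total. ∎
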